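\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\A)}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{width}

\title[Horseshoes on attracting circloids]{Rotational horseshoes on attracting circloids: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Passeggi, Potrie and Sambarino proved that an annular homeomorphism whose attractor is a circloid with two different rotation numbers has a $C^0$-robust rotational horseshoe. We give a short proof which uses only elementary plane topology. It needs no periodic points, prime ends or Brouwer theory.

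The argument also covers Birkhoff attractors, and the horseshoes it produces capture as much of the rotation interval as desired.
\end{abstract}

\maketitle

\section{Introduction}

In 1932 Birkhoff \cite{B} found that a dissipative twist map of the annulus may preserve a continuum which separates the two ends, as a circle does, and on which nevertheless different points turn at different speeds (see \cite{L}). Two invariants are naturally attached to such a set: its \emph{rotation set}, which records the speeds, and its \emph{topological entropy}. For degree one maps of the circle, two different speeds force positive entropy. In the annulus they do not, as the integrable twist shows, so one restricts attention to the minimal separating annular continua, called \emph{circloids}.

\subsection{Presentation of the results}

For attracting circloids the implication was established by Passeggi, Potrie and Sambarino \cite[Theorem A]{PPS}. Their proof starts from periodic points, supplied by the realisation theorem of Koropecki and Passeggi \cite{KP}, which builds on \cite{BG,K}. It attaches stable continua to these points by approximating the map with homeomorphisms having hyperbolic saddles. It then uses prime ends and the topology of non compactly generated circloids to show that two of these continua cross the annulus.

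Two other approaches have appeared since. Le Calvez and Tal \cite[Theorem E]{LT} obtain a horseshoe, more generally for locally stable circloids, from their forcing theory for transverse foliations. Passeggi and Tal \cite[Theorem C]{PT} give a finitely verifiable criterion, proved with the help of prime end rotation numbers. Its input is a pair of fixed points, so a realisation theorem is again needed to apply it here. In the non-wandering setting, Passeggi and Pir\'an \cite{PP} have removed the periodic points from the hypotheses of such criteria, with a proof that relies on \cite{LT}.

In this note we prove the full statement of \cite[Theorem A]{PPS} without any of these tools. Apart from the standard separation properties of the plane, everything that we need is proved below. We do not discuss the examples of small entropy in \cite[Theorems B and D]{PPS}.

\subsection{Precise statements}

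Let $\A=\mathbb{S}^1\times\R$, where $\mathbb{S}^1=\R/\Z$. Let $\pi:\R^2\to\A$ be the covering map and $\pi_1:\R^2\to\R$ the first coordinate. We abbreviate $X+(j,0)$ to $X+j$, and a \emph{translate} of $X$ is a set $X+j$ with $j\in\Z$. The space $\Homeo$ of homeomorphisms preserving the orientation and each end carries the compact-open topology. Lifts of its elements commute with $z\mapsto z+1$.

If $F$ lifts $f\in\Homeo$, put $\phi_n(x)=\pi_1(F^n(x)-x)$. The \emph{rotation set} $\rho_K(F)$ of a compact invariant set $K$ is the compact set of all limits of sequences $\phi_{n_k}(x_k)/n_k$ with $x_k\in\pi^{-1}(K)$ and $n_k\to\infty$.

An \emph{essential annular continuum} is a continuum in $\A$ whose complement has exactly two components, both unbounded. A \emph{circloid} is an essential annular continuum which contains no other. A compact invariant set $\C$ is a \emph{global attractor} if, given a compact set $X\subset\A$ and a neighbourhood $W$ of $\C$, we have $f^n(X)\subset W$ for all large $n$.

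Following \cite{PPS}, a compact invariant set $\Lambda$ of $h\in\Homeo$ is a \emph{rotational horseshoe} if it has a partition into $m\geq2$ relatively open sets such that:
\begin{enumerate}
\item the itinerary map $\xi$ is a continuous surjection from $\Lambda$ onto the two-sided full shift on $m$ symbols;
\item for a lift $H$ of $h$ there are integers $v_j$, one for each symbol $j$, and a constant $\kappa$ such that
\[
\Big\|H^k(x)-x-\sum_{i=0}^{k-1}\big(v_{\xi(\pi x)(i)},0\big)\Big\|<\kappa
\quad\text{for all }x\in\pi^{-1}(\Lambda),\ k\geq1.
\]
\end{enumerate}
We call the $v_j$ the \emph{displacements} of the horseshoe. Changing the lift adds the same integer to all of them.

\begin{thmA}
Let $f\in\Homeo$ have a circloid $\C$ as a global attractor, and suppose that $\rho_\C(F)$ is a non-trivial interval, where $F$ is a lift of $f$. Then for every large enough $n$:
\begin{itemize}
\item $f^n$ has a rotational horseshoe contained in $\C$;
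\item $f$ has a neighbourhood $\mathcal N$ in $\Homeo$ such that, for every $g\in\mathcal N$, the map $g^n$ has a rotational horseshoe, and so $h_{\mathrm{top}}(g)\geq\frac{\log2}{n}$.
\end{itemize}
Moreover, if $a<b$ lie in the interior of $\rho_\C(F)$ and $n$ is large enough, the displacements for $F^n$ can be taken to be all the integers from $\lfloor na\rfloor$ to $\lceil nb\rceil$.
\end{thmA}

The last assertion, and the fact that every large $n$ works, go slightly beyond \cite[Theorem A]{PPS}. The same proof gives the next result, which covers the Birkhoff attractors of \cite[Theorem C]{PPS} and needs no twist condition (compare \cite[Theorem E]{LT}).

\begin{thmAp}
Let $f\in\Homeo$ map a compact essential annulus $\cA$ into its interior, and suppose that $K=\bigcap_{n\geq0}f^n(\cA)$ has empty interior. If $\C\subset K$ is an invariant circloid and $\rho_\C(F)$ is a non-trivial interval, then the conclusions of Theorem A hold, with the horseshoe of $f^n$ contained in $K$.
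\end{thmAp}

\subsection{The techniques}

As in \cite{PPS}, the horseshoe comes from two sets crossing a trapping annulus, one of which is carried to the left and the other to the right. The difference lies in how these sets are found.

Take \emph{any} point $x$ in the lift of the circloid. The $n$-th images of the two boundary lines of the lifted annulus pass near $F^n(x)$. Join their points nearest to $F^n(x)$ by a straight segment, and pull the segment back by $F^n$. This gives an arc crossing the annulus whose $n$-th image is near $F^n(x)$. We prove that the arc has width $o(n)$ and that one of its endpoints is at distance $o(n)$ from $x$. Both estimates hold because a small set cannot meet its own translates. The fastest and the slowest orbit segments drift apart linearly, so these errors do not matter.

Some ingredients are borrowed. Lemma \ref{l.horseshoe} is a version of the criterion in \cite[\S3.2]{PPS}, which rests on \cite{KY}; we prove it by stretching paths, as in \cite{PZ}. A short crossing arc through a periodic point serves as a barrier in \cite[\S3.4]{PPS}, and Lemma \ref{l.width} adapts this idea. Comparing a crosscut with its translates, as in Lemma \ref{l.feet}, is a customary device in the study of prime end rotation numbers; see for instance \cite{H,PT}. What we add is the nearest point construction and the two sublinear estimates, which together make periodic points unnecessary.

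\subsection{Organization of the paper}

Section \ref{s.prelim} collects some topological facts. Theorem A is proved in Section \ref{s.main}, and Theorem A$'$ in its last subsection.

\section{General preliminaries}\label{s.prelim}

The material in this section is standard. For the separation properties of the plane we refer to \cite{N}.

\subsection{Two properties of circloids}

Given a circloid $\C$, let $\cU^+$ and $\cU^-$ be the upper and lower components of its complement, and let $\tC=\pi^{-1}(\C)$. Note that $\C$ may have interior points. The following is well known (see \cite{J}).

\begin{lemma}\label{l.circloid}
\textup{(a)} $\partial\C\subset\overline{\cU^+}\cap\overline{\cU^-}$.

\textup{(b)} A connected subset $\beta$ of $\inter\tC$ is disjoint from $\beta+j$ for every integer $j\neq0$.
\end{lemma}

\begin{proof}
(a) Suppose that an open disk $B$ centred on $\partial\C$ misses, say, $\cU^-$. Then $B$ meets $\cU^+$, and the complement of $\C\setminus B$ is the disjoint union of the connected open sets $\cU^+\cup B$ and $\cU^-$. The compact set $\C\setminus B$ separates the ends, so one of its components does. Adding to this component its bounded complementary domains, we get an essential annular continuum inside $\C\setminus B$. This contradicts the minimality of $\C$.

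(b) Otherwise $\inter\C$ contains a homotopically non-trivial loop. This loop separates $\overline{\cU^+}$ from $\overline{\cU^-}$, which contradicts (a).
\end{proof}

\subsection{Arcs crossing a strip}\label{ss.crossings}

Let $S=\R\times[0,1]$, with boundary lines $\ell^-=\R\times\{0\}$ and $\ell^+=\R\times\{1\}$. A \emph{crossing} is an arc in $S$ with one endpoint on each of these lines and no other point on them. Its \emph{width} is the length of its projection by $\pi_1$.

For a crossing $D$, the set $S\setminus D$ has two components, the left one $L(D)$ and the right one $R(D)$. Consequently a continuum $X\subset S$ meets every crossing $D$ with $\pi_1(D)\subset\pi_1(X)$. We write $D<D'$ if the crossing $D'$ lies in $R(D)$; in that case $D\subset L(D')$ and $R(D')\subset R(D)$. Any two disjoint crossings are comparable for this order.

We also use the fact that two paths in a closed half-plane must meet if their endpoints lie on the boundary line and alternate along it.

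\section{Attracting circloids and horseshoes}\label{s.main}

Write $\cA=\pi(S)$ and $\partial^\pm\cA=\pi(\ell^\pm)$. We shall work with a map $f\in\Homeo$ and an invariant circloid $\C\subset\inter\cA$ satisfying:
\begin{itemize}
\item[(H1)] $f^n(\cA)\subset\inter\cA$ for all large $n$;
\item[(H2)] there is a sequence $\eta_n\to0$ such that every point of $\partial\C$ is within distance $\eta_n$ of each of the curves $f^n(\partial^+\cA)$ and $f^n(\partial^-\cA)$.
\end{itemize}

Under the hypotheses of Theorem A, an affine change of the vertical coordinate gives $\C\subset\inter\cA$, and (H1) is then immediate. To check (H2), cover $\partial\C$ by finitely many disks of radius $\varepsilon$ centred on $\partial\C$. By Lemma \ref{l.circloid}(a), each disk contains a point of $\cU^+$. This point can be joined to the upper end by a closed half-line in $\cU^+$. For large $n$ the half-line misses $f^n(\cA)$, so the point lies above $f^n(\partial^+\cA)$. The centre of the disk lies below that curve. Thus, for large $n$, all the disks meet $f^n(\partial^+\cA)$, and in the same way they meet $f^n(\partial^-\cA)$. As $\varepsilon$ is arbitrary, (H2) holds.

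\subsection{A criterion for rotational horseshoes}

\begin{lemma}\label{l.horseshoe}
Let $H$ be a lift of $h\in\Homeo$ with $H(S)\subset\inter S$. Suppose that there are crossings $D_0,D_1$ and integers $p<q$ such that
\begin{equation}\label{e.push}
\begin{aligned}
\max\pi_1(H(D_0))&<\min\pi_1(D_0)+p,\\
\min\pi_1(H(D_1))&>\max\pi_1(D_1)+q.
\end{aligned}
\end{equation}
Then $h$ has a rotational horseshoe in $\cA$ with displacements $p,\dots,q$. So does every element of $\Homeo$ close enough to $h$, for its lift close to $H$.
\end{lemma}

\begin{proof}
The hypotheses persist under perturbations that are uniformly small on $\cA$, so it suffices to treat $h$.

The periodic function $z\mapsto\pi_1(H(z)-z)$ is less than $p$ on $D_0$ and greater than $q$ on $D_1$. Hence $D_0$ misses every translate of $D_1$. Replace $D_1$ by its leftmost translate lying in $R(D_0)$. This preserves \eqref{e.push} and gives $D_0<D_1<D_0+1$. The compact set
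\[
Q=S\setminus\big(L(D_0)\cup R(D_1)\big)
\]
therefore has pairwise disjoint translates. It follows that the compact sets
\[
K_j=\pi\big(Q\cap H^{-1}(Q+j)\big),\qquad p\leq j\leq q,
\]
are pairwise disjoint. Let $\Lambda=\bigcap_{k\in\Z}h^{-k}(K_p\cup\dots\cup K_q)$. The sets $\Lambda\cap K_j$ are open in $\Lambda$, so the itinerary map $\xi$ is continuous. If $x\in Q$ projects to a point of $\Lambda$ with itinerary $(j_i)$, then $H^k(x)\in Q+j_0+\dots+j_{k-1}$. This gives property (2) of the definition, with $v_j=j$ and any $\kappa>\diam Q$.

It remains to see that $\xi$ is onto. Call a path in $Q$ from $D_0$ to $D_1$ a \emph{traverse}. Every path in $S$ from $L(D_0)$ to $R(D_1)$ contains a traverse: stop at the first visit to $D_1$, and start at the last previous visit to $D_0$. If $\gamma$ is a traverse and $p\leq j\leq q$, then by \eqref{e.push} the path $H(\gamma)-j$ goes from $L(D_0)$ to $R(D_1)$ within $S$. So $\gamma$ has a subpath which projects into $K_j$ and which $H-j$ maps to a traverse. By induction, every finite word in the symbols $p,\dots,q$ is followed by some orbit segment. Hence, for any sequence $(j_k)_{k\in\Z}$, the nested compact sets $\bigcap_{|k|\leq m}h^{-k}(K_{j_k})$ are non-empty. A point of their intersection has the prescribed itinerary.
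\end{proof}

\subsection{Reduction to a statement about crossings}

The heart of the proof is the next result. It says that every orbit segment in the circloid is accompanied by a whole crossing.

\begin{thm}\label{t.follow}
Assume \textup{(H2)}. There is a sequence $e_n=o(n)$ with the following property. For every large $n$ and every $x\in\tC$ there is a crossing $D$ such that, for all $z\in D$,
\[
|\pi_1(z)-\pi_1(x)|\leq e_n
\qquad\text{and}\qquad
|\pi_1(F^n(z))-\pi_1(F^n(x))|\leq1.
\]
\end{thm}

We prove it in the next subsection. First we deduce Theorem A from it.

\begin{proof}[Proof of Theorem A]
Let $\rho^-$ and $\rho^+$ be the endpoints of $\rho_\C(F)$, and let $\rho^-<a<b<\rho^+$. Fix $n$. Cutting long orbit segments into pieces of length $n$, we see that every element of $\rho_\C(F)$ lies between the minimum and the maximum of $\phi_n/n$ on $\tC$. So there are $x_0,x_1\in\tC$ with
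\[
\phi_n(x_0)\leq n\rho^-,\qquad\phi_n(x_1)\geq n\rho^+.
\]
For large $n$, Theorem \ref{t.follow} attaches crossings $D_0,D_1$ to these points, and
\begin{align*}
\max\pi_1(F^n(D_0))-\min\pi_1(D_0)&\leq n\rho^-+e_n+1<\lfloor na\rfloor,\\
\min\pi_1(F^n(D_1))-\max\pi_1(D_1)&\geq n\rho^+-e_n-1>\lceil nb\rceil.
\end{align*}
By (H1), Lemma \ref{l.horseshoe} applies to $H=F^n$ with $p=\lfloor na\rfloor$ and $q=\lceil nb\rceil$. Since $g\mapsto g^n$ is continuous, $g^n$ has a rotational horseshoe $\Lambda_g\subset\cA$ with these displacements for every $g$ near $f$. The map $g^n|_{\Lambda_g}$ factors onto a full shift on at least two symbols, so $h_{\mathrm{top}}(g)\geq\frac{\log2}{n}$. Finally, $\Lambda_f=f^{nk}(\Lambda_f)\subset f^{nk}(\cA)$ for all $k\geq0$, so $\Lambda_f\subset\C$.
\end{proof}

\subsection{Proof of Theorem \ref{t.follow}}

Let $x\in\tC$ and $\ell\in\{\ell^-,\ell^+\}$. An \emph{$n$-foot} of $x$ on $\ell$ is a point $u\in\ell$ which minimises $\|F^n(u)-F^n(x)\|$. Feet exist because $F^n(\ell)$ is closed; they need not be unique. For $y\in\tC$ put $\delta(y)=d(y,\partial\tC)$, and note that $\delta\leq\frac12$. By (H2), every $n$-foot $u$ of $x$ satisfies
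\begin{equation}\label{e.near}
\|F^n(u)-F^n(x)\|\leq\delta(F^n(x))+\eta_n.
\end{equation}

\begin{lemma}\label{l.segment}
For every $x\in\tC$ and $n\geq0$ there is a crossing $D$ which has an $n$-foot of $x$ as an endpoint, and such that $F^n(D)$ lies in the closed disk of centre $F^n(x)$ and radius $\delta(F^n(x))+\eta_n$.
\end{lemma}

\begin{proof}
Take $n$-feet $u^\pm\in\ell^\pm$ of $x$, and put $y=F^n(x)$ and $z^\pm=F^n(u^\pm)$. By symmetry we may assume that $\|z^+-y\|\leq\|z^--y\|$. The interior points of the straight segment $[z^-,z^+]$ are strictly closer to $y$ than $z^-$ is, so this segment meets $F^n(\ell^-)$ only at $z^-$. Follow it from $z^-$ until it first meets $F^n(\ell^+)$. The image of this subsegment under $F^{-n}$ is a crossing $D$ with endpoint $u^-$. The bound on $F^n(D)$ follows from \eqref{e.near}.
\end{proof}

We must bound the width of this crossing and the position of its endpoint. Define
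\begin{align*}
w_n&=\sup\{\wid(D):\ D\text{ is a crossing and }\diam F^n(D)\leq2\},\\
d_n&=\sup\{\|u-x\|:\ x\in\tC\text{ and }u\text{ is an $n$-foot of }x\},
\end{align*}
with $\sup\emptyset=0$. Both are finite, because $F^n-\mathrm{id}$ is bounded on $S$. The point of the next two lemmas is that the constants $4$ and $2$ do not depend on $N$.

\begin{lemma}\label{l.width}
For every $N\geq1$ we have $w_{k+N}\leq w_k+4$ for all large $k$.
\end{lemma}

\begin{proof}
Fix $z_*\in\partial\tC$. Lemma \ref{l.segment}, applied to $F^{-k}(z_*)$, gives a crossing $J$ such that $F^k(J)$ lies within $\eta_k$ of $z_*$. Since $F^N$ is continuous at $z_*$, for large $k$ both $F^k(J)$ and $F^{k+N}(J)$ have diameter less than $1$. In particular $\wid(J)\leq w_k$.

Let $D$ be a crossing with $\diam F^{k+N}(D)\leq2$. If $D$ meets $J+i$ and $J+j$, then applying $F^{k+N}$ we get $|i-j|<3$. So $D$ meets at most three translates of $J$. If we had $\wid(D)\geq\wid(J)+4$, then $\pi_1(D)$ would contain the projections of four translates of $J$, and $D$ would meet all four. Hence $\wid(D)<w_k+4$.
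\end{proof}

\begin{lemma}\label{l.feet}
For every $N\geq1$ we have $d_{k+N}\leq d_k+2$ for all large $k$.
\end{lemma}

\begin{proof}
It is enough to prove the following for large $k$: if $u$ is a $k$-foot and $u'$ is a $(k+N)$-foot of the same point $x\in\tC$ on the same line $\ell$, then $\|u-u'\|<2$.

Suppose that $\|u-u'\|\geq2$. Put $y=F^k(x)$, $z=F^k(u)$, $z'=F^{k+N}(u')$, and consider the path
\[
\alpha=F^N([z,y])\cup[F^N(y),z'].
\]
By the definition of a foot, $F^{-(k+N)}(\alpha)$ is a path from $u$ to $u'$ which meets $\ell$ only at its endpoints. It therefore lies in a closed half-plane bounded by $\ell$. For $j=1,2$, this path and its translate by $j$ either share an endpoint or have alternating endpoints, so they meet. Hence
\begin{equation}\label{e.meet}
\alpha\cap(\alpha+1)\neq\emptyset
\qquad\text{and}\qquad
\alpha\cap(\alpha+2)\neq\emptyset.
\end{equation}

Assume that this happens for infinitely many $k$. After integer translations the points $y$ stay in a compact set, and by \eqref{e.near} so do $z$ and $z'$. Pass to a subsequence along which all three converge. We keep the names $y,z,z'$ for the limits, and $\alpha$ for the limit path, which is given by the same formula. Property \eqref{e.meet} passes to the limit. Moreover $y\in\tC$, the points $z,z'$ lie outside $\inter\tC$, and \eqref{e.near} gives
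\[
\|z-y\|\leq\delta(y),\qquad\|z'-F^N(y)\|\leq\delta(F^N(y)).
\]

If $y\in\partial\tC$, then $\alpha$ is a single point, which contradicts \eqref{e.meet}. If $y\in\inter\tC$, then the half-open segments $[y,z)$ and $[F^N(y),z')$ lie in $\inter\tC$. So $\alpha$ consists of a connected set $\beta\subset\inter\tC$ and the points $F^N(z),z'\notin\inter\tC$. The set $\beta$ misses all translates of these two points, and by Lemma \ref{l.circloid}(b) it misses $\beta+j$ for $j\neq0$. Thus $\alpha$ can meet $\alpha+j$, for $j\neq0$, only if $z'-F^N(z)=\pm(j,0)$. This cannot hold for both $j=1$ and $j=2$, and again we contradict \eqref{e.meet}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.follow}]
Put $e_n=d_n+w_n$. By Lemmas \ref{l.width} and \ref{l.feet}, $\limsup_n e_n/n\leq6/N$ for every $N$, so $e_n=o(n)$.

Let $n$ be so large that $\eta_n\leq\frac12$, let $x\in\tC$, and let $D$ be the crossing given by Lemma \ref{l.segment}. Then $F^n(D)$ lies within distance $1$ of $F^n(x)$, and hence $\wid(D)\leq w_n$. One endpoint of $D$ is within $d_n$ of $x$. Therefore $|\pi_1(z)-\pi_1(x)|\leq e_n$ for all $z\in D$.
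\end{proof}

\subsection{General statement and Birkhoff attractors}

The construction of the horseshoes used the attractor only through (H1) and (H2). We have therefore proved the following.

\begin{thm}\label{t.general}
Let $\C\subset\inter\cA$ be an invariant circloid of $f\in\Homeo$ satisfying \textup{(H1)} and \textup{(H2)}, and suppose that $\rho_\C(F)$ is a non-trivial interval. Then the conclusions of Theorem A hold, with the horseshoe of $f^n$ contained in $\bigcap_{k\geq0}f^{nk}(\cA)$.
\end{thm}

\begin{proof}[Proof of Theorem A\,$'$]
By the Schoenflies theorem we may assume, after conjugating in $\Homeo$, that $\cA=\pi(S)$. A lift of the conjugacy moves points by a bounded amount over each compact subset of $\A$, so rotation sets and rotational horseshoes are unaffected. Condition (H1) is clear.

Let $V^+$ be the increasing union of the open regions above the curves $f^n(\partial^+\cA)$, and let $V^-$ be the union of those below the curves $f^n(\partial^-\cA)$. Then $V^\pm\subset\cU^\pm$, and $V^+\cup V^-=\A\setminus K$ is dense. So $V^\pm$ is dense in $\cU^\pm$. By Lemma \ref{l.circloid}(a), every disk centred on $\partial\C$ meets both $V^+$ and $V^-$. It therefore meets both curves $f^n(\partial^\pm\cA)$ for all large $n$. Now (H2) follows from the compactness of $\partial\C$, and Theorem \ref{t.general} applies.
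\end{proof}

If $f$ is a dissipative diffeomorphism, then $K$ has zero area and so has empty interior. Thus Theorem A$'$ applies to every Birkhoff attractor with a non-trivial rotation interval.

\end{document}
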